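\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\pmd}{pmd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chara}{char}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}

\title[Hardness of primality and factoriality of LSS rings]{Hardness of radicality, primality and factoriality for Lovász-Saks-Schrijver rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lovász-Saks-Schrijver ideal $L_G(d)$ expresses that vectors in a $d$-dimensional space are orthogonal along the edges of a graph $G$. The basic problem about these ideals is to read their algebraic properties from $G$. We show that it has no efficient solution unless $\mathrm{P}=\mathrm{NP}$. For every large fixed $d$ and over every field, it is coNP-hard to decide whether $L_G(d)$ is radical, prime or a complete intersection, and whether its quotient ring is normal or factorial. The least $d$ for which $L_G(d)$ is prime is NP-hard to approximate within some constant factor. Unconditionally, primality has infinitely many minimal forbidden subgraphs for every large $d$. We also prove that irreducibility of the real variety of orthogonal representations is coNP-hard to decide, and that $F$-purity can lag behind factoriality by a constant factor in $d$.
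\end{abstract}

\maketitle

\section{Introduction}

Orthogonal representations of graphs go back to the work of Lovász on the Shannon capacity \cite{Lovasz79}. They assign a vector of $\R^d$ to each vertex, in such a way that non-adjacent vertices receive orthogonal vectors. Lovász, Saks and Schrijver \cite{LSS} proved that a graph on $n$ vertices has such a representation in general position exactly when it is $(n-d)$-connected, and that the closure of the set of these representations is irreducible. The variety of all orthogonal representations may have further components, and it is natural to ask for which graphs this happens; see \cite{LovaszBook}. The algebraic form of the question concerns the following ideals.

\begin{defn}
Let $\K$ be a field, $G$ a finite simple graph and $d\geq 1$. In the polynomial ring $S=\K[y_{il}\mid i\in V(G),\ l\in[d]]$ put $f_{ij}=\sum_{l=1}^d y_{il}y_{jl}$. The \emph{LSS ideal} and the \emph{LSS ring} of $G$ are
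$$L_G(d)=(f_{ij}\mid ij\in E(G)),\qquad R_G(d)=S/L_G(d).$$
\end{defn}

The real zeros of $L_G(d)$ are the orthogonal representations of the complement of $G$. After the case $d=2$ was treated in \cite{HMMW}, Conca and Welker \cite{CW} asked in general when $L_G(d)$ is radical, when it is a complete intersection and when it is prime. They showed that the last two properties pass to subgraphs, so that for each $d$ they are described by a list of forbidden subgraphs. They found the first lists and asked for the next ones. For instance, $L_G(3)$ is prime if and only if $G$ contains neither $K_{1,3}$ nor $K_{2,2}$.

For arbitrary $d$, exact thresholds are known for special families, notably forests \cite{CW} (see also \cite{Liwski}) and complete graphs, which were settled by Casabella and Sammartano \cite{CS}. For general graphs there are sufficient conditions in terms of the maximum degree $\Delta(G)$, the degeneracy $k(G)$ and the positive matching decomposition number $\pmd(G)$. The ideal is prime for $d\geq\pmd(G)+1$ by \cite{CW}. It is a complete intersection for $d\geq \Delta(G)+k(G)-1$ by a theorem of Kapon \cite{Kapon}. Tolosa Villarreal \cite{TV} proved that $R_G(d)$ is strongly $F$-regular in positive characteristic for $d\geq \pmd(G)+k(G)$, and is a UFD for $d\geq\pmd(G)+k(G)+1$.

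One would like to sharpen these bounds to a combinatorial criterion valid for all graphs. Our main result says that no efficient criterion exists unless $\mathrm P=\mathrm{NP}$, even for a single value of $d$, and even if a proportional error in $d$ is allowed.

\begin{thm}\label{ThmA}
There are constants $d_0$ and $\eta>0$ such that, for every fixed $d\geq d_0$ and every field $\K$, it is NP-hard to distinguish between the following two kinds of graphs $G$:
\begin{itemize}
\item[(1)] $R_G(d)$ is a complete intersection and a UFD;
\item[(2)] $R_G(d')$ is neither reduced nor equidimensional, for every integer $d'$ with $d\leq d'\leq(1+\eta)d$.
\end{itemize}
Each of the following properties of $R_G(d)$ is coNP-hard to decide: reduced, domain, complete intersection, Cohen-Macaulay, normal, UFD.
\end{thm}

Thus none of these properties has short certificates unless $\mathrm{NP}=\mathrm{coNP}$. For a graph with at least one edge, the least $d$ such that $L_G(d)$ is prime lies between $\Delta(G)+1$ and $\Delta(G)+k(G)$ by \cite{CW,Kapon}, so it is easy to approximate within a factor of $2$. Since primality persists as $d$ grows, Theorem \ref{ThmA} shows that approximating it within a factor of $1+\eta$ is NP-hard.

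The same construction shows, with no hypothesis from complexity theory, that the list of minimal forbidden subgraphs for primality is infinite for all large $d$.

\begin{thm}\label{ThmB}
For every sufficiently large $d$ and every $m$ there is a graph $G$ such that $R_G(d)$ is neither reduced nor equidimensional, while $L_{G'}(d)$ is prime for every subgraph $G'$ of $G$ with at most $m$ vertices.
\end{thm}

These two proofs use isotropic subspaces, so they give no information on real points. A second construction treats the original setting of \cite{LSS}.

\begin{thm}\label{ThmC}
Given a graph and an integer $d$, it is coNP-hard to decide whether its orthogonal representations in $\R^d$ form an irreducible real algebraic set.
\end{thm}

Finally we compare the two properties studied in \cite{TV}. The bounds given there reach $F$-regularity one step before factoriality. For complete graphs, Xie \cite{Xie} determined the threshold for rational singularities and showed that a normal LSS ring need not have them. We show that for other graphs the delay can be linear in $d$.

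\begin{thm}\label{ThmD}
For every $N\geq100$ there is a graph $G$ such that, for all $d$ with $36N\leq d\leq 37N$, the ring $R_G(d)$ is a UFD and:
\begin{itemize}
\item[(1)] if $\chara\K>0$, it is not $F$-pure;
\item[(2)] if $\chara\K=0$, it does not have rational singularities.
\end{itemize}
\end{thm}

Some questions remain open. The constant $d_0$ is very large and we have not tried to optimize it. In Theorem \ref{ThmC} the dimension is part of the input, and we do not know whether it can be fixed. We also do not determine the complexity of deciding strong $F$-regularity.

Section \ref{SecPrelim} collects the results that we quote. In Section \ref{SecPattern} we introduce a family of graphs whose LSS varieties are controlled by one explicit piecewise quadratic function. The remaining sections choose this function in three ways. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{SecFixed}, Theorem \ref{ThmC} in Section \ref{SecReal} and Theorem \ref{ThmD} in Section \ref{SecF}.

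\section{Notations and preliminaries}\label{SecPrelim}

We write $x_+=\max\{x,0\}$, and $|x|$ for the sum of the entries of a non-negative vector $x$. Unless we speak of real points, points of varieties are taken over an algebraic closure $\overline\K$.

\subsection{Graph theory}
The degree of a vertex $u$ is $\delta(u)$, and $\ind(F)$ is the largest size of an independent set of a graph $F$. We use three known facts.

\begin{theorem}[Motzkin and Straus \cite{MS}]\label{ThmMS}
For every graph $F$ and $x\in\R_{\geq0}^{V(F)}$,
$$\ind(F)\Big(\sum_{u\in V(F)}x_u^2+2\sum_{uv\in E(F)}x_ux_v\Big)\geq |x|^2.$$
\end{theorem}

\begin{theorem}[Alon, Feige, Wigderson and Zuckerman \cite{AFWZ}]\label{ThmGap}
For every constant $C>1$ there is a constant $D$ such that, given a graph $F$ with $\Delta(F)\leq D$ and a positive integer $m$, it is NP-hard to distinguish $\ind(F)\geq Cm$ (the yes-instances) from $\ind(F)\leq m$.
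\end{theorem}

\begin{lemma}\label{LemExp}
There are rational constants $0<\kappa\leq1$ and $C_0$ with the following property. Given $m\geq1$, one can construct in time polynomial in $m$ a loopless cubic multigraph $B$ with a perfect matching, on $n$ vertices with $m\leq n\leq C_0m$, such that at least $\kappa|A|$ edges leave each set $A$ of at most $n/2$ vertices.
\end{lemma}

This is a standard form of the existence of explicit expanders. One takes the $8$-regular expanders of Margulis, Gabber and Galil (see \cite{HLW}) and replaces each vertex by an $8$-cycle. The original edges become a perfect matching.

\subsection{Known results on LSS ideals}
A matching of a graph is \emph{positive} if there are real weights on the vertices whose sum is positive on the edges of the matching and negative on all other edges. The number $\pmd(G)$ is the least number of steps needed to delete all edges of $G$, when each step deletes a positive matching of the remaining graph.

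\begin{theorem}[\cite{CW}]\label{ThmCW}
If $L_G(d)$ is prime, then it is a complete intersection, $L_G(d+1)$ is prime, and $L_{G'}(d)$ is prime for every subgraph $G'$ of $G$.
\end{theorem}

\begin{theorem}[\cite{TV}]\label{ThmTV}
The ring $R_G(d)$ is a UFD whenever $d\geq\pmd(G)+k(G)+1$.
\end{theorem}

When $d$ is understood we put $X(G)=\operatorname{Spec}R_G(d)$, and we call
$$\ed(G)=d|V(G)|-|E(G)|$$
the \emph{expected dimension}. Every component of $X(G)$ has dimension at least $\ed(G)$. Since $R_G(d)$ is defined over the prime field, which is perfect, it is reduced over $\K$ if and only if it is reduced over $\overline\K$.

\subsection{Algebraic background}
The following consequence of the criteria of Fedder and Musta\c{t}\u{a} is used only for Theorem \ref{ThmD}.

\begin{lemma}\label{LemSing}
Let $X$ be an affine complete intersection of codimension $e$, defined by $e$ equations over an algebraically closed field. Suppose that the Jacobian matrix has rank at most $e-s$ along an irreducible subvariety of codimension $c$ in $X$, where $s>c$. Then $X$ is not $F$-pure in characteristic $p>0$, and does not have rational singularities in characteristic $0$.
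\end{lemma}

\begin{proof}
In characteristic $0$, rational singularities would make the first jet scheme of $X$ irreducible \cite[Theorem 0.1]{Mustata}, hence of dimension $2\dim X$. But its part over the subvariety has dimension at least $(\dim X-c)+(\dim X+s)$.

In characteristic $p$, the local ring of $X$ at the generic point of the subvariety is $T/(g_1,\dots,g_{s'})$, where $s'\geq s$, the ring $(T,\mathfrak n)$ is regular of dimension $c+s'$, and the $g_i\in\mathfrak n^2$ form a regular sequence. As $2s'>c+s'$, we have $(g_1\cdots g_{s'})^{p-1}\in\mathfrak n^{2s'(p-1)}\subseteq\mathfrak n^{[p]}$. By Fedder's criterion \cite{Fedder} this local ring is not $F$-pure.
\end{proof}

\section{Patterns and the excess function}\label{SecPattern}

Our graphs are made of clusters of vertices with many common neighbours. A linear dependence among the vectors of a cluster gives more freedom to these neighbours, and this may create a new component. In this section we measure the gain.

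\begin{defn}
A \emph{pattern} consists of a simple graph $H$, positive integers $N$ and $a$, a number $\varepsilon\in\{0,1\}$, and non-negative integers $b_u$ for $u\in V(H)$ and $t_{uv}$ for $uv\in E(H)$, such that $N\sum_v t_{uv}\leq a$ for every $u$. It determines graphs $\Gamma\subseteq G$ as follows.
\begin{itemize}
\item[(i)] Replace each $u\in V(H)$ by a \emph{cluster} $Q_u$ of $a$ vertices. It is a clique if $\varepsilon=1$ and an independent set if $\varepsilon=0$.
\item[(ii)] For each $uv\in E(H)$ join $Q_u$ completely to $Q_v$, except for $t_{uv}$ \emph{holes} $P\times P'$. Here $P\subseteq Q_u$ and $P'\subseteq Q_v$ are \emph{blocks} of size $N$, and blocks of different holes are disjoint. The result is the \emph{core} $\Gamma$.
\item[(iii)] For each $u$ add $b_u$ \emph{outer vertices}, each with neighbourhood $Q_u$. The result is $G$.
\end{itemize}
An \emph{intermediate graph} is a spanning subgraph of $G$ that contains $\Gamma$.
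\end{defn}

Throughout this section we fix a pattern and assume that
\begin{equation}\label{EqLarge}
d\geq 3(\Delta(H)^2+1)a.
\end{equation}
Put
$$\theta_u=b_u+(1+\varepsilon+\delta(u))a-d,\qquad \tau_N(w)=N^2-\big\lfloor (N-w/2)_+^2\big\rfloor,$$
where $\delta(u)$ is the degree in $H$. For $r\in\{0,\dots,a\}^{V(H)}$ define the \emph{excess function}
\begin{equation}\label{EqH}
h(r)=\sum_{u}\Big(\theta_ur_u-r_u^2-\varepsilon\binom{r_u}{2}\Big)-\sum_{uv\in E(H)}\big(r_ur_v+t_{uv}\,\tau_N(r_u+r_v)\big).
\end{equation}
The function $\tau_N$ vanishes at $0$ and is constant from $2N$ on. So the holes act as a fixed cost, which two adjacent clusters can share.

A point of $X(G')$, for an intermediate graph $G'$, is a family of vectors $y_i\in\overline\K^d$. Let $X_r(G')$ be the locally closed set on which the vectors of $Q_u$ span a space of dimension $a-r_u$ for each $u$. The set $X_0(G')$ is open, and we regard it as an open subscheme.

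We start with the core. The weights in the next proof adapt the bound $\pmd(K_n)\leq 2n-3$ of \cite{CW}.

\begin{lemma}\label{LemCore}
The quadrics $f_{ij}$, where $i$ and $j$ lie in equal or adjacent clusters and $i=j$ is allowed, form a regular sequence. The ring $R_\Gamma(d)$ is a UFD. For every intermediate graph $G'$, the scheme $X_0(G')$ is integral and normal, has dimension $\ed(G')$, and has trivial divisor class group.
\end{lemma}

\begin{proof}
Colour $H$ with $\Delta(H)^2+1$ colours so that vertices at distance $1$ or $2$ get different colours. Put $\chi=(\Delta(H)^2+1)a$. Numbering the vertices in each cluster, we obtain a map $c\colon V(\Gamma)\to[\chi]$ that is injective on the union of any cluster with its adjacent clusters.

Give $y_{il}$ the weight $d^2-(l-2c(i))^2$. The unique term of largest weight in $f_{ij}$ is $y_{il}y_{jl}$ with $l=c(i)+c(j)$. For the pairs in the statement, $i$ and $l$ determine $j$. So these initial terms are pairwise coprime, and the quadrics form a regular sequence.

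For the same reason the edges of $\Gamma$ with $c(i)+c(j)=l$ form a matching. The weights $(2l+1)/4-c(i)$ show that it is positive once the edges with smaller sum are deleted. Thus $\pmd(\Gamma)<2\chi$. Also $k(\Gamma)\leq\Delta(\Gamma)<\chi$. By \eqref{EqLarge} and Theorem \ref{ThmTV}, $R_\Gamma(d)$ is a UFD.

The open subset of $X(\Gamma)$ on which each cluster is linearly independent contains the point $y_i=\mathbf e_{c(i)}$, where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis. Over this open subset $X_0(G')$ is a vector bundle of rank $\ed(G')-\ed(\Gamma)$. The last assertion follows.
\end{proof}

\begin{proposition}\label{PropUpper}
For every intermediate graph $G'$ and every $r$,
$$\dim X_r(G')\leq \ed(G')+h(r).$$
\end{proposition}

\begin{proof}
We may assume $\K=\overline\K$. To a point of $X_r(G')$ attach the spaces $U_u\subseteq\K^{Q_u}$ of linear relations among the vectors of $Q_u$, so that $\dim U_u=r_u$. For a block $P\subseteq Q_u$ let $U_P$ be the projection of $U_u$ to $\K^P$, and put
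$$j_P=N-\dim U_P\geq0,\qquad m_P=r_u-\dim U_P\geq0.$$
It suffices to bound the dimension of the locus where these numbers are fixed. We choose in turn the spaces $U_u$, the core vectors and the outer vectors.

\emph{The relation spaces.} Write $U_u$ as the row space of an $r_u\times a$ matrix. The blocks are disjoint sets of columns, and the rank condition on $P$ has codimension $j_Pm_P$. So the spaces $U_u$ vary in dimension at most
\begin{equation}\label{Eq1}
\sum_u r_u(a-r_u)-\sum_Pj_Pm_P.
\end{equation}

\emph{The core vectors.} Fix the $U_u$. The families of vectors satisfying these relations form an affine space of dimension $d\sum_u(a-r_u)$. As coordinates we take the vectors indexed by subsets $Q'_u\subseteq Q_u$ that give bases of the quotients $\K^{Q_u}/U_u$. Let
$$M=\bigoplus_{u}\Sym^2\K^{Q_u}\oplus\bigoplus_{uv\in E(H)}\K^{Q_u}\otimes\K^{Q_v},$$
where the first sum is omitted if $\varepsilon=0$. We view $M$ as a space of quadrics, with the $f_{ij}$ as its monomial basis. Restriction to our affine space is the natural surjection $M\to\overline M$, where $\overline M$ is built in the same way from the spaces $\K^{Q_u}/U_u$. Its kernel $J$ has dimension
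$$\dim J=\varepsilon\sum_u\Big(ar_u-\binom{r_u}2\Big)+\sum_{uv\in E(H)}(ar_u+ar_v-r_ur_v).$$
By Lemma \ref{LemCore} the monomial basis of $\overline M$ is a regular sequence of quadrics. Hence so is every linearly independent subset of $\overline M$. If $L\subseteq M$ is the span of the edges of $\Gamma$, the equations of $\Gamma$ therefore cut out codimension $|E(\Gamma)|-\dim(L\cap J)$.

Project $M$ to the direct sum of the spaces $\K^P\otimes\K^{P'}$ over all holes. This map kills $L$. For a hole between $Q_u$ and $Q_v$, the subspace $U_u\otimes\K^{P'}+\K^P\otimes U_v$ of $J$ maps to zero in every other hole. In its own hole it maps onto $U_P\otimes\K^{P'}+\K^P\otimes U_{P'}$, which has dimension $N^2-j_Pj_{P'}$. Thus $\dim(L\cap J)\leq\dim J-\sum(N^2-j_Pj_{P'})$, and the core vectors vary in dimension at most
\begin{equation}\label{Eq2}
\ed(\Gamma)-d|r|+\dim J-\sum_{\text{holes}}(N^2-j_Pj_{P'}).
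\end{equation}

\emph{The outer vectors.} Any $s$ vectors of $Q_u$ have rank at least $s-r_u$. So the outer vectors vary in dimension at most
\begin{equation}\label{Eq3}
\ed(G')-\ed(\Gamma)+\sum_ub_ur_u.
\end{equation}

Add \eqref{Eq1}, \eqref{Eq2} and \eqref{Eq3}. It remains to check that each hole between $Q_u$ and $Q_v$ satisfies
$$N^2-j_Pj_{P'}+j_Pm_P+j_{P'}m_{P'}\geq\tau_N(w),\qquad w=r_u+r_v.$$
By symmetry assume $j_P\leq j_{P'}$. Then
$$j_Pj_{P'}-j_Pm_P-j_{P'}m_{P'}\leq j_P(j_{P'}-m_P-m_{P'})=j_P(2N-w-j_P).$$
The right side is an integer and is at most $(N-w/2)_+^2$, as required.
\end{proof}

\begin{corollary}\label{CorUFD}
Let $G'$ be a disjoint union of intermediate graphs.
\begin{itemize}
\item[(1)] If $h(r)<0$ for all $r\neq0$, then $R_{G'}(d)$ is a complete intersection domain.
\item[(2)] If $h(r)\leq-2$ for all $r\neq0$, then it is moreover a UFD.
\end{itemize}
\end{corollary}

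\begin{proof}
A disjoint union of copies of the pattern is a pattern, and the excess functions add up. So we may assume that $G'$ is intermediate. In case (1) the complement of $X_0(G')$ has dimension less than $\ed(G')$, and so contains no component. Hence $X(G')$ is an irreducible and generically reduced complete intersection, and is therefore integral. In case (2) this complement has codimension at least $2$. Then $X(G')$ is normal by Serre's criterion, and its class group is that of $X_0(G')$, which is trivial.
\end{proof}

We now show that the bound of Proposition \ref{PropUpper} is nearly attained. For $\varepsilon=1$ we let the clusters span isotropic subspaces. Such subspaces also produce the large components for complete graphs \cite{CS}.

\begin{proposition}\label{PropLower}\leavevmode
\begin{itemize}
\item[(1)] Let $\varepsilon=1$, and suppose that $r_u+r_v\geq2N$ whenever $t_{uv}>0$. Then
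$$\dim X_r(G)\geq\ed(G)+h(r)-a|V(H)|.$$
\item[(2)] Let $\varepsilon=0$, $N=1$ and $\K=\R$. Then for every $r$ the real points of $X_r(G)$ contain a manifold of dimension $\ed(G)+h(r)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix subsets $Q_u'\subseteq Q_u$ of size $a-r_u$. Choose vectors indexed by $\bigcup Q_u'$, linearly independent in each cluster, subject to $\ell$ of the equations $f_{ij}=0$, which we specify below. Then choose the other vectors of $Q_u$ freely in the span of those of $Q_u'$, and the outer vectors freely in the orthogonal complement of this span. The number of parameters minus $\ell$ is
\begin{equation}\label{EqCount}
\ed(G)+\sum_ur_u(a-r_u+b_u-d)+|E(\Gamma)|-\ell.
\end{equation}

(1) Impose $f_{ij}=0$ for all $i,j\in\bigcup Q'_u$ in equal or adjacent clusters, including $i=j$. Every resulting point lies in $X_r(G)$. The family is not empty, since the vectors of each $Q'_u$ can be taken among the $\mathbf e_{2l-1}+\sqrt{-1}\,\mathbf e_{2l}$ with $l\in[a]$. So its dimension is at least \eqref{EqCount}. The claim follows from
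$$|E(\Gamma)|-\ell=\sum_u\Big(ar_u-\binom{r_u}2-a\Big)+\sum_{uv\in E(H)}(ar_u+ar_v-r_ur_v-t_{uv}N^2).$$

(2) For an edge $uv$ of $H$ with $r_u+r_v>0$ impose all equations between $Q'_u$ and $Q'_v$. Such an edge contributes $ar_u+ar_v-r_ur_v-t_{uv}$ to $|E(\Gamma)|-\ell$. For the other edges impose only the equations of $\Gamma$; they contribute $0$. Since $\tau_1(w)=1$ for $w\geq1$, the number \eqref{EqCount} equals $\ed(G)+h(r)$. At the real solution $y_i=\mathbf e_{c(i)}$ from the proof of Lemma \ref{LemCore}, the differentials $\mathrm df_{ij}=\mathrm dy_{i,c(j)}+\mathrm dy_{j,c(i)}$ involve disjoint variables. The implicit function theorem gives the required manifold.
\end{proof}

\begin{lemma}\label{LemJac}
Let $\varepsilon=1$, let $G'$ be intermediate and let $u\in V(H)$. At every point of $X_r(G')$, the Jacobian matrix of the generators of $L_{G'}(d)$ has rank at most
$$|E(G')|-\binom{r_u+1}2+a.$$
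\end{lemma}

\begin{proof}
Assume $\K=\overline\K$, and let $U_u$ be the relation space at the point. The quadrics in $\Sym^2U_u\subseteq\Sym^2\K^{Q_u}$ vanish there to second order, and they form a space of dimension $\binom{r_u+1}2$. The edges of the clique $Q_u$ span a subspace of codimension $a$ in $\Sym^2\K^{Q_u}$. Each element of the intersection of these two subspaces is a linear relation among the rows of the Jacobian matrix.
\end{proof}

\section{Radicality, primality and factoriality}\label{SecFixed}

In this section we encode the independence number of a graph $F$ in the sign of an excess function. An expander forces the clusters to become dependent all together or not at all, in the spirit of \cite{PY}. Once they are dependent, the remaining gain is measured by the Motzkin-Straus form of $F$.

\subsection{The continuous problem}
Let $B$ be as in Lemma \ref{LemExp}, with $n$ vertices, and put $\mu=\kappa/25$. Let $E^*=\{e^*\mid e\in E(B)\}$ be a copy of $E(B)$. Define a simple graph $H_0$ on the $4n$ vertices $V(B)\sqcup E(B)\sqcup E^*$ by joining each $e\in E(B)$ to its two endpoints and to $e^*$. Let $F$ be a simple graph with $\emptyset\neq V(F)\subseteq E^*$, and put $H=H_0\cup F$.

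Define $\xi\in\R^{V(H)}$ by $\xi_u=8$ if $u\in E(B)$ belongs to the perfect matching, $\xi_u=0$ if $u\in E^*$, and $\xi_u=4$ otherwise. Then $|\xi|=12n$. For $uv\in E(H_0)$ put
$$\sigma_{uv}=\xi_u+\xi_v\in\{4,8,12\},\qquad t_{uv}=\sigma_{uv}^2/2,$$
and put $t_{uv}=0$ on the edges of $F$. Note that $\sum_vt_{uv}\leq176$ for every $u$. Let $\gamma_u$ be the sum of the $\sigma_{uv}$ over the edges of $H_0$ at $u$, increased by $\mu$ if $u\in V(F)$. With $\tau(w)=1-(1-w/2)_+^2$, define for $x\in\R_{\geq0}^{V(H)}$
$$\Psi(x)=\sum_u\Big(\gamma_ux_u-\frac32x_u^2\Big)-\sum_{uv\in E(H)}\big(x_ux_v+t_{uv}\,\tau(x_u+x_v)\big).$$

For $\sigma\geq4$ let $g_\sigma(w)=\frac12w^2-\sigma w+\frac12\sigma^2\tau(w)$. Then
\begin{equation}\label{EqG}
g_\sigma(w)=\tfrac12(w-\sigma)^2\ \text{ for }w\geq2,\qquad g_\sigma(w)\geq w\ \text{ for }0\leq w\leq2.
\end{equation}
The inequality holds because $g_\sigma$ is concave on $[0,2]$, with $g_\sigma(0)=0$ and $g_\sigma(2)\geq2$. In $H_0$ the vertices of $E^*$ have degree $1$ and all others have degree $3$. Therefore
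\begin{equation}\label{EqPsi}
\Psi(x)=\mu\sum_{u\in V(F)}x_u-\sum_{uv\in E(F)}x_ux_v-\Phi,
\end{equation}
where $\Phi$ is the following sum of non-negative terms:
$$\Phi=\sum_{uv\in E(H_0)}g_{\sigma_{uv}}(x_u+x_v)+\sum_{u\in E^*}x_u^2.$$

\begin{lemma}\label{LemPsi}
For every $x\geq0$ we have
$$\Psi(x)\leq\frac{\mu^2\ind(F)}{3n}\,|x|.$$
Moreover, if $\Psi(x)>0$ then $x_u\geq3$ for some $u$.
\end{lemma}

\begin{proof}
Call an edge $uv$ of $H_0$ \emph{low} if $x_u+x_v\leq\frac12$, and \emph{high} if $x_u+x_v$ differs from $\sigma_{uv}$ by at most $\frac12$. A \emph{defect} is an edge of $H_0$ that is neither low nor high, or a vertex $u\in E^*$ with $x_u>\frac12$. By \eqref{EqG} each defect contributes at least $\frac18$ to $\Phi$. Let $V_*$ be the set of $v\in V(B)$ such that one of $ve$, $ee^*$, $e^*$ is a defect for some edge $e$ of $B$ at $v$. A defect affects at most two vertices, so $|V_*|\leq16\Phi$.

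Let $v\in V(B)\setminus V_*$ and let $e$ be an edge of $B$ at $v$. If $ee^*$ is low then $x_e\leq\frac12$. If it is high then $\xi_e-1\leq x_e\leq\xi_e+\frac12$, and $ve$ cannot be low. This leaves three cases:
\begin{itemize}
\item $ve$ and $ee^*$ are low, and $x_v\leq\frac12$;
\item $ve$ and $ee^*$ are high, and $3\leq x_v\leq\frac{11}2$;
\item $ve$ is high, $ee^*$ is low, and $\xi_e+3\leq x_v\leq\xi_e+\frac92$.
\end{itemize}
The four intervals for $x_v$ obtained in this way are disjoint, and both values $\xi_e=4$ and $\xi_e=8$ occur at $v$. So either all three edges at $v$ are in the first case, or all are in the second. This splits $V(B)\setminus V_*$ into sets $V_0$ and $V_1$ respectively, and no edge of $B$ joins $V_0$ to $V_1$.

\textbf{Case 1:} $|V_1|\leq n/2$. Every edge leaving $V_1$ ends in $V_*$, so $\kappa|V_1|\leq3|V_*|$. If $ee^*$ is not low, both endpoints of $e$ lie in $V_1\cup V_*$. Hence there are at most $\frac32|V_1\cup V_*|\leq24(1+3/\kappa)\Phi$ such edges $e$. For them we use $x_{e^*}\leq x_{e^*}^2+\frac14$. If $ee^*$ is low, then \eqref{EqG} gives $x_{e^*}\leq g_{\sigma_{ee^*}}(x_e+x_{e^*})$. Summing,
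$$\sum_{u\in E^*}x_u\leq\Phi+6(1+3/\kappa)\Phi\leq\Phi/\mu.$$
By \eqref{EqPsi} we get $\Psi(x)\leq0$.

\textbf{Case 2:} $|V_1|>n/2$. Then some entry of $x$ is at least $3$, and $|x|\geq3n/2$. Put $z=\sum_{u\in V(F)}x_u$. Since $\Phi\geq\sum_{u\in V(F)}x_u^2$, Theorem \ref{ThmMS} and \eqref{EqPsi} give
\[\Psi(x)\leq\mu z-\frac{z^2}{2\ind(F)}\leq\frac{\mu^2\ind(F)}2\leq\frac{\mu^2\ind(F)}{3n}\,|x|.\qedhere\]
\end{proof}

\subsection{The graphs}
Let $d$ be an integer and let $0<\lambda\leq1$ be rational. We complete $H$ and the $t_{uv}$ to a pattern by setting $\varepsilon=1$ and
$$N=\Big\lfloor\frac{d}{528(\Delta(H)^2+1)}\Big\rfloor,\qquad a=176N,$$
$$b_u=d-(2+\delta(u))a+\lfloor N(\gamma_u-\lambda)\rfloor.$$
We assume that $\lambda N\geq100$. Condition \eqref{EqLarge} holds for $d$ and all larger dimensions, and $b_u\geq0$. Let $G=G(B,F,\lambda,d)$ be the graph of this pattern.

Adding the edges outside the core one at a time, we obtain a chain of intermediate graphs $G_0\subset G_1\subset\dots\subset G_q=G$ with $E(G_0)=E(\Gamma)$. Let $\widehat G$ be the disjoint union of $G_0,\dots,G_q$.

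\begin{proposition}\label{PropMain}
Let $d'$ be an integer with $d\leq d'\leq d+\lambda N/2$.
\begin{itemize}
\item[(1)] If $\mu^2\ind(F)\leq\lambda n$, then $R_{G'}(d')$ is a complete intersection and a UFD for every disjoint union $G'$ of intermediate graphs, in particular for $\widehat G$.
\item[(2)] If $\mu^2\ind(F)\geq300\lambda n$, then $R_{\widehat G}(d')$ is neither reduced nor equidimensional.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Section \ref{SecPattern} in dimension $d'$. There
$$N(\gamma_u-2\lambda)\leq\theta_u\leq N(\gamma_u-\lambda).$$
Also $\tau_N(w)\geq N^2\tau(w/N)$, with equality for $w\geq2N$. Comparing \eqref{EqH} with the definition of $\Psi$, we find
\begin{equation}\label{EqCompare}
h(r)\leq N^2\Psi(r/N)-\big(\lambda N-\tfrac12\big)|r|.
\end{equation}

(1) By Lemma \ref{LemPsi} we have $N^2\Psi(r/N)\leq\lambda N|r|/3$. So $h(r)\leq-2$ for $r\neq0$, and Corollary \ref{CorUFD} applies.

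(2) Let $I$ be a largest independent set of $F$, so that $|I|\leq|E^*|=3n/2$. Put $s=\lfloor\mu N/3\rfloor/N$, and let $x$ be obtained from $\xi$ by giving the value $s$ to the vertices of $I$. Then $|x|\leq13n$. By \eqref{EqG} and \eqref{EqPsi},
$$\Psi(x)=|I|\Big(\mu s-\frac32s^2\Big)\geq|I|\Big(\frac{\mu^2}6-\frac3{2N^2}\Big)\geq50\lambda n-\frac{3n}{N^2}.$$
The integer vector $r=Nx$ satisfies $r_u+r_v\geq4N$ on all edges of $H_0$. Hence $h(r)\geq N^2(\Psi(x)-2\lambda|x|)$, and Proposition \ref{PropLower}(1) gives
$$\dim X(G)-\ed(G)\geq24\lambda N^2n-3n-704Nn>0.$$
As $X(\widehat G)$ is the product of the $X(G_j)$, it follows that $\dim X(\widehat G)>\ed(\widehat G)$. It also contains the non-empty open set $\prod_jX_0(G_j)$, of dimension $\ed(\widehat G)$. So it is not equidimensional.

To prove that it is not reduced we may assume $\K=\overline\K$. The ideal $L_{G_0}(d')$ is prime by Lemma \ref{LemCore}, and $L_G(d')$ is not. Let $j$ be the first index for which $L_{G_j}(d')$ is not prime. Its last generator is a non-zero element of the domain $R_{G_{j-1}}(d')$, so all components of $X(G_j)$ have dimension $\ed(G_j)$.

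Suppose that $X(G_j)$ is reduced. Then it is reducible, so one of its components $W$ misses the irreducible open set $X_0(G_j)$. A general point of $W$ lies in $X_r(G_j)$ for some $r\neq0$, and $h(r)\geq0$ by Proposition \ref{PropUpper}. By \eqref{EqCompare} we have $\Psi(r/N)>0$, so Lemma \ref{LemPsi} gives a vertex $u$ with $r_u\geq3N$. Since $N\geq100$, we get $\binom{r_u+1}2>176N=a$. By Lemma \ref{LemJac}, $X(G_j)$ is singular at a general point of $W$, which is a contradiction. Thus $R_{G_j}(d')$ is not reduced, and it is a subring of $R_{\widehat G}(d')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Apply Theorem \ref{ThmGap} with $C=300$, and let $(F,m)$ be an instance. Since $|V(F)|/(D+1)\leq\ind(F)\leq|V(F)|$, the instance is trivial unless $m$ lies in the same range, which we now assume. Construct $B$ with $|V(F)|\leq n\leq C_0|V(F)|$, identify $V(F)$ with a subset of $E^*$, and put $\lambda=\mu^2m/n$. Then
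$$\frac{\mu^2}{C_0(D+1)}\leq\lambda\leq1,\qquad\Delta(H)\leq D+3.$$
So there are absolute constants $d_0$ and $\eta>0$ such that $\lambda N\geq100$ and $\lambda N/2\geq\eta d$ for all $d\geq d_0$.

The graph $\widehat G$ can be constructed in polynomial time. By Proposition \ref{PropMain} it is of kind (1) if $\ind(F)\leq m$, and of kind (2) if $\ind(F)\geq300m$. Each of the six listed properties holds in the first case. Each fails in the second, because a standard graded Cohen-Macaulay algebra is equidimensional and a normal ring is reduced. The yes-instances are sent to the second case, so these properties are coNP-hard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $m\geq1$ and take $B$ with $n\geq300m$. Let $F$ have $n$ vertices and no edges, and put $\lambda=\mu^2/300$. Here $\Delta(H)=3$, so $\lambda N\geq100$ as soon as $d$ exceeds an absolute constant. By Proposition \ref{PropMain}(2), $R_{\widehat G}(d)$ is neither reduced nor equidimensional.

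Let $G'$ be a subgraph of $\widehat G$ with at most $m$ vertices. Choose $F'\subseteq F$ with $m$ vertices, containing each $u\in V(F)$ such that $G'$ uses an outer vertex attached to some copy of $Q_u$. Replacing $F$ by $F'$ changes only the numbers $b_u$ with $u\in V(F)\setminus V(F')$. Hence $G'$ is a subgraph of a disjoint union of copies of $G(B,F',\lambda,d)$. Since $\mu^2\ind(F')\leq\lambda n$, Proposition \ref{PropMain}(1) and Theorem \ref{ThmCW} show that $L_{G'}(d)$ is prime.
\end{proof}

\section{Real orthogonal representations}\label{SecReal}

We now use patterns with $\varepsilon=0$ and $N=1$, for which Proposition \ref{PropLower} provides real points. We reduce from the NP-complete problem of deciding whether a graph $F$ on $[n]$ has an independent set of size $m$, where $1\leq m\leq n$. Put
$$\Lambda=72n,\qquad Z=12\Lambda,\qquad T=(Z^2+9)/3,\qquad s_i=36n+18i.$$

The graph $H$ is built from \emph{hubs} $z_1,\dots,z_{2n}$ and from \emph{links}. A link $\ell$ is an edge with its own two ends $\ell^-$ and $\ell^+$. It has a level $i\in\{0,\dots,2n\}$ and an even label $\sigma_\ell\leq\Lambda$. The links are as follows:
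\begin{itemize}
\item one link with label $2$ at level $0$;
\item one link with label $s_i$ at each even level $i$ with $0<i<2n$;
\item two links with labels $s_i$ and $s_i+6$ at each odd level $i=2j-1$; the second is the \emph{marked link} of the vertex $j$ of $F$;
\item one link with label $54n+6m-2$ at level $2n$.
\end{itemize}
Join $z_i$ to the ends $\ell^+$ at level $i-1$ and to the ends $\ell^-$ at level $i$. Each hub then has three neighbours. The end $\ell^-$ at level $0$ and the end $\ell^+$ at level $2n$ have no hub, and we call them \emph{free}. At each odd level make the four ends pairwise adjacent. Finally, for each edge $jj'$ of $F$, join the ends $\ell^-$ of the marked links of $j$ and $j'$.

Let $t_{uv}$ be $\sigma_\ell^2/2$ on a link $\ell$, let it be $T$ on the edges at a hub, and let it be $0$ on all other edges. Put $a=3T$ and $d=3(\Delta(H)^2+1)a$. Choose the numbers $b_u\geq0$ so that $\theta_u=\sigma_\ell$ when $u$ is a free end of $\ell$, and otherwise
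$$\theta_{z_i}=2Z,\qquad\theta_{\ell^-}=\sigma_\ell+Z+3,\qquad\theta_{\ell^+}=\sigma_\ell+Z-3.$$
This is a pattern satisfying \eqref{EqLarge}. Both $d$ and the size of its graph $G$ are polynomial in $n$.

\begin{lemma}\label{LemReal}
We have $h(r)\leq0$ for all $r$. Equality holds for some $r\neq0$ if and only if $F$ has an independent set of size $m$.
\end{lemma}

\begin{proof}
Write $\zeta_i=r_{z_i}$ and $w_\ell=r_{\ell^-}+r_{\ell^+}$. Let $\alpha_i$ be the sum of the $r_{\ell^+}$ at level $i-1$, and $\beta_i$ the sum of the $r_{\ell^-}$ at level $i$. Expanding \eqref{EqH} gives
$$-h(r)=\sum_\ell A_\ell+\sum_{i=1}^{2n}J_i+\Pi,$$
with the following terms. We have $A_\ell=\frac12(w_\ell-\sigma_\ell)^2$ if $w_\ell>0$, and $A_\ell=0$ otherwise. If $\nu_i$ is the number of neighbours $u$ of $z_i$ with $\zeta_i+r_u>0$, then
$$J_i=\tfrac12(\zeta_i+\alpha_i)^2-(Z-3)(\zeta_i+\alpha_i)+\tfrac12(\zeta_i+\beta_i)^2-(Z+3)(\zeta_i+\beta_i)+T\nu_i.$$
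The term $\Pi\geq0$ is the sum of $\frac12r_u^2$ over the two free ends, and of $r_ur_v$ over two kinds of edges: those coming from $F$, and those joining a minus end to the plus end of the other link at the same level.

If $\zeta_i>0$, then $\nu_i=3$ and
$$J_i=\tfrac12(\zeta_i+\alpha_i-Z+3)^2+\tfrac12(\zeta_i+\beta_i-Z-3)^2.$$
Call an end $u$ \emph{exposed} if $r_u>0$ and $u$ is adjacent to a hub $z_i$ with $\zeta_i=0$. For such a hub, $J_i$ is at least the sum of $\frac12r_u^2-(Z+3)r_u+T$ over its exposed neighbours. Moreover
$$A_\ell\geq\tfrac12(r_{\ell^-}-\Lambda)_+^2+\tfrac12(r_{\ell^+}-\Lambda)_+^2,\qquad \tfrac12(r_u-\Lambda)_+^2\geq\tfrac12r_u^2-\Lambda r_u.$$
Each end has at most one hub, so
$$-h(r)\geq\sum_{u\text{ exposed}}\big(r_u^2-(Z+3+\Lambda)r_u+T\big).$$
Each summand is positive, because $(13\Lambda+3)^2<192\Lambda^2<4T$. If no end is exposed, all the terms $A_\ell$, $J_i$, $\Pi$ are non-negative. Therefore $h(r)\leq0$, with equality exactly when the following hold:
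\begin{itemize}
\item[(a)] for each hub, either $\zeta_i=\alpha_i=\beta_i=0$, or $\zeta_i=Z-3-\alpha_i>0$ and $\beta_i=\alpha_i+6$;
\item[(b)] for each link, $w_\ell\in\{0,\sigma_\ell\}$;
\item[(c)] $\Pi=0$.
\end{itemize}

Suppose that $r\neq0$ satisfies these conditions. Call a link \emph{active} if $w_\ell>0$. By (a) some link is active. If both links at an odd level $i$ were active, then by (c) the vector $r$ would vanish on both minus ends or on both plus ends. So one of $\beta_i$, $\alpha_{i+1}$ would equal $2s_i+6>\Lambda+6$. This contradicts (a), since $\alpha_i\leq\Lambda$ and $\beta_{i+1}\leq\Lambda$. Thus each level $i$ has at most one active link, whose label we denote by $\sigma^{(i)}$.

By (c) we have $\beta_0=0$. For $0<i<2n$ we have $\beta_i\leq\alpha_i+6\leq s_{i-1}+12<s_i$. So if a level $i<2n$ has an active link, then $\alpha_{i+1}=\sigma^{(i)}-\beta_i>0$, and (a) gives
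\begin{equation}\label{EqRec}
\beta_{i+1}=\sigma^{(i)}-\beta_i+6>0.
\end{equation}
Hence every level from the first active level $i_0$ onwards is active. By (b) and (c),
$$\beta_{2n}=54n+6m-2.$$
If $i_0>0$, then $\alpha_{i_0}=0$ and $\beta_{i_0}\in\{0,6\}$. Then \eqref{EqRec} makes $\beta_{2n}$ divisible by $6$, which is false. So $i_0=0$. Let $I\subseteq[n]$ be the set of vertices whose marked link is active. By \eqref{EqRec},
$$\beta_{2n}=\sum_{j=1}^n\big(\sigma^{(2j-1)}-\sigma^{(2j-2)}\big)=54n+6|I|-2.$$
Thus $|I|=m$. Since $\beta_i>0$ for all $i\geq1$, condition (c) shows that $I$ is independent.

Conversely, let $I$ be an independent set of size $m$. Select one link at each level, taking the marked link exactly for the vertices of $I$. Define the $\beta_i$ by $\beta_0=0$ and \eqref{EqRec}. On the selected link at level $i$ put $r_{\ell^-}=\beta_i$ and $r_{\ell^+}=\sigma^{(i)}-\beta_i$. Put $r=0$ on the other ends, and $\zeta_i=Z-3-\alpha_i$. The computations above show that the values on the ends lie in $[0,\Lambda]$ and vanish on the free ends. So (a), (b) and (c) hold.
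\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $\K=\R$, and let $Y$ be the set of real points of $X(G)$. It is the set of orthogonal representations in $\R^d$ of the complement of $G$. By Proposition \ref{PropLower}(2), the real points of $X_0(G)$ contain a manifold of dimension $\ed(G)$.

Suppose that $F$ has no independent set of size $m$. By Lemma \ref{LemReal} and Corollary \ref{CorUFD}, applied over $\mathbb C$, the complex variety $X(G)$ is irreducible of dimension $\ed(G)$. So $Y$ is Zariski dense in it, and $Y$ is irreducible.

Suppose that $F$ has such a set, and take $r\neq0$ with $h(r)=0$. Let $W$ be the Zariski closure of $X_0(G)$. Then $Y$ is the union of the real algebraic sets $Y\cap W$ and $Y\setminus X_0(G)$. The second is a proper subset of $Y$. So is the first: $W\setminus X_0(G)$ has dimension less than $\ed(G)$, while the real points of $X_r(G)$ contain a manifold of dimension $\ed(G)$. Hence $Y$ is reducible.
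\end{proof}

\section{Factoriality without $F$-purity}\label{SecF}

A pattern with two clusters is enough to separate factoriality from $F$-purity.

\begin{proof}[Proof of Theorem \ref{ThmD}]
Let $H$ be a single edge $uv$, and take
$$\varepsilon=1,\qquad t_{uv}=6,\qquad a=6N,\qquad b_u=24N-3,\qquad b_v=0.$$
For $36N\leq d\leq37N$ condition \eqref{EqLarge} holds, and
$$5N-3\leq\theta_u\leq6N-3,\qquad\theta_v\leq-18N.$$
The function $\tau_N$ is non-decreasing and satisfies $\tau_N(w)\geq Nw-w^2/4$. So for $r\neq0$,
$$h(r)\leq\theta_ur_u-\tfrac32r_u^2+\tfrac12r_u-6\big(Nr_u-\tfrac14r_u^2\big)+\theta_vr_v\leq-\tfrac52r_u-18Nr_v\leq-2.$$
By Corollary \ref{CorUFD}, $R_G(d)$ is a complete intersection and a UFD.

For the other assertions we may assume $\K=\overline\K$. Indeed, by Fedder's criterion $F$-purity of this ring depends only on the characteristic, and rational singularities are preserved by field extension. Take $r_u=\rho=\lfloor5N/2\rfloor$ and $r_v=0$. By Proposition \ref{PropLower}(1), some component of $X_r(G)$ has codimension $c\leq2a-h(r)$ in $X(G)$. By Lemma \ref{LemJac}, the rank of the Jacobian matrix drops along it by at least $s=\binom{\rho+1}2-a$. We compute
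\begin{align*}
s-c&\geq(\theta_u+1)\rho-\rho^2-6N^2-3a\\
&\geq\rho(5N-\rho)-2\rho-6N^2-18N\ \geq\ \frac{N^2-1}4-23N.
\end{align*}
This is positive for $N\geq100$, and Lemma \ref{LemSing} concludes the proof.
\end{proof}

\end{document}
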